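\documentclass[aps,pra,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{Asymptotically exact medium corrections to pairing near narrow $s$- and $p$-wave Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fermi sea modifies the pairing of atoms near a $p$-wave Feshbach resonance. Existing treatments either omit the induced interaction or model it with a few Landau parameters. We calculate the singlet and triplet pairing amplitudes completely through second order in the resonance width, for any position of the molecular level above twice the Fermi energy. We treat equal-spin and opposite-spin resonances and include an $s$-wave background and atom-molecule scattering. This order fixes the prefactor of the transition temperature $T_c$, and so gives the $p$-wave counterpart of the Gor'kov--Melik-Barkhudarov correction. For a spin-polarized gas at large detuning, the medium multiplies $T_c$ by the universal number $2^{16/105}e^{-229/315}\simeq0.537$. As the level approaches twice the Fermi energy, the factor tends to $e^{28}/2^{48}\simeq0.005$ times a known function of the atom-molecule scattering length. We also locate the boundary between singlet and triplet pairing, and obtain the corresponding correction for a narrow $s$-wave resonance.
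\end{abstract}
\maketitle

\section{Introduction}
Feshbach resonances allow one to choose both the strength and the angular momentum of the interaction between cold atoms~\cite{Chin}. Resonances in the $p$ wave have been observed in Fermi gases~\cite{Regal,Luciuk} and are a possible route to triplet superfluidity. At low density they are narrow, which gives the theory a small parameter~\cite{GR}. Their transition temperature has been calculated in mean-field and ladder approximations~\cite{GR,Ladder,Yao}.

On the BCS side these approximations do not become exact even for a very narrow resonance. Since $T_c\propto e^{-1/\Lambda}$, a second-order change in the pairing amplitude $\Lambda$ changes $T_c$ by a finite factor. For an $s$-wave contact interaction, Gor'kov and Melik-Barkhudarov (GMB) found this factor to be $(4e)^{-1/3}$~\cite{GMB}. Their result has been carried to the next order~\cite{Beane}, and extended approximately to the BEC-BCS crossover~\cite{Pisani} and to resonances of finite width~\cite{FRG}. Similar corrections are known for triplet pairing induced by $s$-wave scattering~\cite{KL,Efremov} and for polar molecules in two dimensions~\cite{LCS}. The normal-state Landau parameters of a $p$-wave gas are known to second order in the scattering volume~\cite{Ding}.

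For a $p$-wave resonance, Liao and Quader~\cite{LQ} studied medium effects with the crossing-symmetric equations of Babu and Brown~\cite{BB}, extending earlier $s$-wave work~\cite{Gaudio}. They found triplet attraction on the BCS side, and concluded that an $s$-wave background may affect the pairing symmetry. Their numerical calculation uses a static driving term and the harmonics $\ell\le1$, and has no error estimate. Yao and Zhang~\cite{Yao} later obtained the ladder $T_c$ with the effective range included, and listed the GMB correction as an open question. To our knowledge it has remained open.

In this paper we calculate that correction, with and without an $s$-wave background. We keep both particle-hole channels, all harmonics, and the full energy dependence of the resonant vertex. The main result is Eqs.~(\ref{eq:tI})--(\ref{eq:sII}), which give the pairing amplitudes with an error of third order. The derivation is a systematic diagrammatic expansion, exact in the same asymptotic sense as the GMB result.

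\section{Theoretical approach}
\subsection{The resonant vertex and the scattering parameters}
We consider two spin states of equal mass and equal density, and set $\hbar=k_B=m=k_F=1$. Each state has Fermi energy $E_F=1/2$, density $n=1/6\pi^2$, and density of states $N_0=1/2\pi^2$. All comparisons are made at fixed density. In unit volume, the two-channel Hamiltonian is
\begin{align}
H={}&\sum_{\vk\sigma}\frac{k^2}{2}\psi^\dagger_{\vk\sigma}\psi_{\vk\sigma}
+\sum_{\mathbf{P}j}\Big[\Big(x+\frac{P^2}{4}\Big)d^\dagger_{\mathbf{P}j}d_{\mathbf{P}j}
+g\big(d^\dagger_{\mathbf{P}j}\Pi_{\mathbf{P}j}+\mathrm{H.c.}\big)\Big]\nonumber\\
&+\int d^3r\,\Big[4\pi a\,n_\up n_\dn+3\pi\sum_\sigma b_\sigma n_dn_\sigma\Big].
\label{eq:H}
\end{align}
Here $d_j$, $j=1,2,3$, annihilates a $p$-wave molecule and $n_d$ is the molecular density. The detuning $x$ is the molecular energy in units of $2E_F$. The background scattering length is $a$, and the $b_\sigma$ are atom-molecule scattering lengths. The couplings are renormalized ones, with power divergences subtracted. There are two cases:
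\begin{align*}
&\text{I (equal spins):}&\Pi_{\mathbf{P}j}&=\tfrac12\textstyle\sum_{\vk}k_j\,\psi_{\mathbf{P}/2-\vk\up}\psi_{\mathbf{P}/2+\vk\up},&\kappa&=1,\\
&\text{II (opposite spins):}&\Pi_{\mathbf{P}j}&=\tfrac1{\sqrt2}\textstyle\sum_{\vk}k_j\,\psi_{\mathbf{P}/2-\vk\dn}\psi_{\mathbf{P}/2+\vk\up},&\kappa&=\tfrac12 .
\end{align*}
A spin-polarized gas is described by case I with $a=b_\dn=0$.

A resonant pair with total momentum $\mathbf{P}$ and total energy $\Omega$ scatters from relative momentum $\vk$ to $\vk'$ with the vertex
\begin{equation}
\Gamma_{\rm res}=-\kappa g^2\frac{\vk\cdot\vk'}{x+P^2/4-\Omega}.
\label{eq:vertex}
\end{equation}
In vacuum, the ladder sum adds $-ig^2k^3/24\pi$ to the denominator. Comparison with $k^3\cot\delta_1=-1/v-k^2/R$ gives $g^2=24\pi R$ and $x=-R/v$, where $v$ is the scattering volume. We define
\begin{equation}
\gamma=k_FR,\qquad
\lambda=\frac2\pi\tan\delta_1(k_F)=\frac{2\gamma}{\pi(x-1)},\qquad
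\alpha=\frac{2k_Fa}{\pi},\qquad
\beta_\sigma=\frac{\lambda b_\sigma}{4R}.
\end{equation}
Then $N_0g^2=6\lambda(x-1)$ and $3\pi b_\sigma n=\beta_\sigma(x-1)$.

We expand in $\gamma$ at fixed $x>1$, $a/R$, and $b_\sigma/R$, and take the range $r_0$ of the forces to be at most of order $R$. Thus $\lambda$, $\alpha$, and $\beta_\sigma$ are all $O(\gamma)$. The limits $x\to1$ and $x\to\infty$ are taken afterwards. Error estimates are understood up to possible logarithms.

Equation~(\ref{eq:H}) contains every coupling needed at our order. The fields $\psi$ and $d$ have momentum dimension $3/2$, and an operator of dimension $D$ has a dimensionless coefficient of order $\gamma^{D-5}$. The conversion term has $D=11/2$ and the contact terms have $D=6$. The only other operators with $D=6$ couple two molecules. They shift the level by $O(\gamma^2)$, because for $x>1$ molecules are virtual and $n_d=O(\gamma)$. Operators of higher dimension also give relative corrections $O(\gamma^2)$. The $b_\sigma$, on the other hand, must be kept. They absorb the linear divergence of the three-body sector and are generically of order $r_0$~\cite{LCG}.

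\subsection{Expansion of the pairing amplitudes}
Let $\mathcal{G}$ be the product of the two dressed propagators of a Cooper pair. Let $\Gamma_1+\Gamma_2+\cdots$ be the particle-particle irreducible vertex, with $\Gamma_r=O(\gamma^r)$. In both the singlet ($\ell=0$) and the triplet ($\ell=1$) channel, $\Gamma_1=-|f\rangle\langle f|$ is separable. The normal state therefore becomes unstable when
\begin{equation}
1=\langle f|\mathcal{G}-\mathcal{G}\Gamma_2\mathcal{G}+\cdots|f\rangle .
\end{equation}
Each $\mathcal{G}$ supplies at most one factor $L=\ln(E_F/T)=O(1/\gamma)$, whose coefficient is determined on the Fermi surface. A term with $r$ insertions of $\Gamma_2$ is thus $O(\gamma^r)$, and one with $\Gamma_3$ is $O(\gamma^2)$. As in Refs.~\cite{GMB,Beane}, it follows that
\begin{equation}
1=\zeta\Lambda_1(L+c_\ell)+\Lambda_1\Lambda_2L^2+O(\gamma^2),\qquad
\zeta=\frac{2Z_\sigma Z_{\sigma'}}{1/m^*_\sigma+1/m^*_{\sigma'}} .
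\label{eq:thouless}
\end{equation}
Here $Z$ and $m^*$ are the residues and effective masses of the paired quasiparticles. The couplings are Fermi-surface averages, $\Lambda_r=-N_0\langle P_\ell(\vk\cdot\vk')\Gamma_r\rangle$, with an additional factor $1/2$ for identical atoms. The constants $c_\ell$ come from the free ladder with its vacuum part subtracted:
\begin{equation}
\mathrm{P}\!\int_0^\infty\!dk\,k^{2+2\ell}\,\frac{\tanh[(k^2-1)/4T]-1}{k^2-1}=L+c_\ell,\qquad
c_\ell=\ln\frac{8e^{\gamma_E}}{\pi}-2-\frac{2\ell}{3},
\label{eq:ladder}
\end{equation}
where $\gamma_E$ is Euler's constant. Using $\Lambda_1L=1+O(\gamma)$ in Eq.~(\ref{eq:thouless}), we obtain
\begin{equation}
T_c=E_F\,e^{c_\ell-1/\Lambda}\,[1+O(\gamma)],\qquad \Lambda=\zeta\Lambda_1+\Lambda_2 .
\label{eq:Tc}
\end{equation}
The amplitudes $\Lambda_s$ and $\Lambda_t$ play the roles of $-A_s/4$ and $-A_t/12$ in Ref.~\cite{LQ}. Setting $\Lambda_t=\lambda$ gives the known result~\cite{Yao}
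\begin{equation}
T_c^0=\frac{8e^{\gamma_E-8/3}}{\pi}E_F\,e^{-1/\lambda}.
\end{equation}
At second order there are three corrections: the self-energy, the particle-hole diagrams, and atom-molecule scattering. In all frequency sums the molecular poles carry factors $e^{-(x-1)/T}$ or smaller, so only the atomic poles contribute.

\subsection{Quasiparticle renormalization}
With $\vA=(\vk-\vp)/2$, the first-order self-energy is
\begin{equation}
\Sigma(\vk,\omega)=\frac\alpha3-\kappa g^2\!\int_{p<1}\!\frac{d^3p}{(2\pi)^3}\,
\frac{A^2}{x+(\vk+\vp)^2/4-\omega-p^2/2}.
\label{eq:sigma}
\end{equation}
For the $\dn$ atoms of case I only the first term is present. At $\omega=k^2/2$ the denominator equals $x-A^2$. For $k=1$ and $\vp$ uniform in the Fermi sea, $A$ has the distribution $12A^2(1-A)\,dA$ on $[0,1]$. The $k$ derivative of the on-shell self-energy is a surface integral at $p=1$, where the distribution is $2A\,dA$ and $\vk\cdot\vp=1-2A^2$. We therefore introduce
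\begin{align}
h_0&=\int_0^1\frac{12A^2(1-A)}{x-A^2}dA=12\sqrt{x}\,\mathrm{artanh}\frac1{\sqrt x}-6x\ln\frac{x}{x-1}-6,& h_1&=xh_0-1,\\
w_0&=\int_0^1\frac{2A(1-2A^2)}{x-A^2}dA=2+(1-2x)\ln\frac{x}{x-1},& w_1&=6xw_0 .
\end{align}
Since $k_F$ is fixed by the density, Eq.~(\ref{eq:sigma}) gives
\begin{equation}
\mu=\frac12+\frac\alpha3-2\kappa\lambda(x-1)h_1,\quad
Z=1+2\kappa\lambda(x-1)h_1',\quad
\frac1{m^*}=1+\kappa\lambda(x-1)w_1,
\label{eq:qp}
\end{equation}
where $h_1'=dh_1/dx$. In the triplet channel $\Lambda_1=\lambda(x-1)/(x-2\mu)$, and in the singlet channel $\Lambda_1=-\alpha$. Defining $Y=(x-1)(4h_1'-w_1)$, we find in both cases I and II
\begin{equation}
(\zeta\Lambda_1)_t=\lambda+\kappa\lambda^2(Y-4h_1)+\frac{2\alpha\lambda}{3(x-1)},\qquad
(\zeta\Lambda_1)_s=-\alpha-\frac{\alpha\lambda}{2}Y .
\label{eq:first}
\end{equation}

\subsection{The induced interaction}
Consider $(\vk,-\vk)\to(\vk',-\vk')$ on the Fermi surface, and let $\vq=\vk-\vk'$ and $\epsilon_p=p^2/2$. The direct particle-hole diagram joins the vertices $(\vk,\vp)\to(\vk',\vp+\vq)$ and $(-\vk,\vp+\vq)\to(-\vk',\vp)$. Call their product $X(\omega)$, where $\omega$ is the loop energy. With $n_{\vp}$ the Fermi occupation, the frequency sum gives
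\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\,
\frac{n_{\vp}X(\epsilon_{\vp})-n_{\vp+\vq}X(\epsilon_{\vp+\vq})}{\epsilon_{\vp}-\epsilon_{\vp+\vq}} .
\end{equation}
The substitution $\vp\to-\vp-\vq$ turns the second term into the first, with the kinematics of the two vertices interchanged. At $\omega=\epsilon_{\vp}$, vertex $i$ connects the relative momenta $\vA_i$ and $\vA_i-\vq$ and has the molecular denominator $x-A_i^2$, where
\begin{equation}
\vA_1=\frac{\vk-\vp}{2},\qquad \vA_2=-\frac{\vk'+\vp}{2}.
\end{equation}
We define
\begin{equation}
\chi_i=\frac{x-1}{x-A_i^2},\qquad \phi_i=\chi_i\,\vA_i\cdot(\vA_i-\vq),\qquad
\av{f}_\ell=\frac1{2\pi}\Big\langle P_\ell(\vk\cdot\vk')\,\mathrm{P}\!\int_{p<1}\frac{f\,d^3p}{\epsilon_{\vp+\vq}-\epsilon_{\vp}}\Big\rangle .
\label{eq:av}
\end{equation}
The symmetry $\vk\leftrightarrow-\vk'$ shows that $\av{\phi_1}_\ell=\av{\phi_2}_\ell$.

A diagram with vertices $V_1/N_0$ and $V_2/N_0$ contributes $\av{V_1V_2}_\ell$ to $\Lambda_2$ in the direct channel. In the crossed channel, obtained by $\vk'\to-\vk'$ and a change of sign, it contributes $-(-1)^\ell\av{V_1V_2}_\ell$. For identical atoms the two channels are equal at $\ell=1$, which cancels the factor $1/2$ in $\Lambda_2$.

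In case I, the vertex is $V_i=-6\lambda\phi_i$ for two $\up$ atoms. For opposite spins it is $\alpha$ without spin exchange and $-\alpha$ with spin exchange. In case II, the last two become $\alpha-3\lambda\phi_i$ and $-(\alpha+3\lambda\phi_i)$, and equal spins do not interact. Summing over the spins in the loop gives
\begin{align}
\text{I:}\quad&\Lambda_{2t}^{\rm ph}=36\lambda^2\av{\phi_1\phi_2}_1+\alpha^2\av{1}_1,&
&\Lambda_{2s}^{\rm ph}=-6\alpha\lambda\av{\phi_1}_0-\alpha^2\av{1}_0,\nonumber\\
\text{II:}\quad&\Lambda_{2t}^{\rm ph}=\av{(\alpha+3\lambda\phi_1)(\alpha+3\lambda\phi_2)}_1,&
&\Lambda_{2s}^{\rm ph}=-\av{(\alpha+3\lambda\phi_1)(\alpha+3\lambda\phi_2)}_0 .
\label{eq:ph}
\end{align}
To check the signs and spin factors, suppose that all three spin pairs have the same resonance. The rules above then give $\av{\alpha^2-6\alpha\lambda\phi_1+45\lambda^2\phi_1\phi_2}_1$ for both the $\up\up$ and the $\up\dn$ triplet, as spin-rotation symmetry requires.

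\subsection{Atom-molecule scattering}
The induced interaction can be viewed as a collision of the pair with a third atom $\vp$ from the Fermi sea~\cite{BLS}. One more such process occurs at second order: two of the three atoms form a molecule, which scatters from the third and dissociates. Closing the line $\vp$ gives
\begin{equation}
N_0\Gamma_2^{\rm am}=6\kappa\lambda\beta_\sigma\,\overline{\boldsymbol\Phi(\vk)\cdot\boldsymbol\Phi(\vk')} .
\end{equation}
The bar is the average over $p<1$, and $\sigma$ is the spin of the atom left outside the molecule. The vector $\boldsymbol\Phi$ is the antisymmetrized sum, over the pairs that can form a molecule, of their relative momentum times $(x-1)$ over their energy denominator.

Write $\mathbf{s}(\vk)=\chi_1\vA_1$. For an $\up\up$ pair in case I, $\boldsymbol\Phi=\vk-\mathbf{s}(\vk)+\mathbf{s}(-\vk)$ for $\sigma=\,\up$, and $\boldsymbol\Phi=\vk$ for $\sigma=\,\dn$. For an $\up\dn$ pair in case I, only $\sigma=\,\dn$ occurs, with $\boldsymbol\Phi=\mathbf{s}(\vk)$. In case II, $\boldsymbol\Phi=\vk-\mathbf{s}(\vk)$ for either $\sigma$, up to $\vp\to-\vp$. The partial-wave projections factorize into averages over the direction of $\vk$. In terms of
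\begin{equation}
M_{ij}=\langle k_is_j\rangle,\qquad B_r=\tfrac13\overline{\mathrm{Tr}(1-rM)^2},\qquad C=\overline{|\langle\mathbf{s}\rangle|^2},
\end{equation}
they are
\begin{align}
\text{I:}\quad&\Lambda_{2t}^{\rm am}=-\lambda(\beta_\up B_6+\beta_\dn),&&\Lambda_{2s}^{\rm am}=-6\lambda\beta_\dn C,\nonumber\\
\text{II:}\quad&\Lambda_{2t}^{\rm am}=-\lambda(\beta_\up+\beta_\dn)B_3,&&\Lambda_{2s}^{\rm am}=-3\lambda(\beta_\up+\beta_\dn)C .
\label{eq:am}
\end{align}
For $x\to\infty$ we have $M\to1/6$ and $\langle\mathbf{s}\rangle\to-\vp/2$, so $B_3\to1/4$ and $C\to3/20$. To order $1/x$, the matrix $1-6M$ has the eigenvalues $3(1-p^2)/4x$ and $(3-p^2)/4x$, the latter twice. Hence $B_6\simeq2/(7x^2)$. This suppression reflects the Pauli principle for three identical atoms. For $x\to1$ we have $\mathbf{s}\to0$, so $B_r\to1$ and $C\to0$.

\subsection{Evaluation of the particle-hole averages}
We first expand in $1/x$. Put $q=2t$, so that $\vk\cdot\vk'=1-2t^2$ and the angular measure is $2t\,dt$. Let $z$ be the component of $\vp$ along $\vq$, and set
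\[
\nu=1-p^2,\qquad \eta=1-z^2,\qquad Q=2+2tz-4t^2,\qquad \mathbf{K}=(\vk+\vk')/2 .
\]
Then $\epsilon_{\vp+\vq}-\epsilon_{\vp}=2t(z+t)$, and
\begin{equation}
4A_{1,2}^2=2-\nu-2tz\mp2\mathbf{K}\cdot\vp,\qquad
4\vA_{1,2}\cdot(\vA_{1,2}-\vq)=Q-\nu\mp2\mathbf{K}\cdot\vp .
\end{equation}
It follows that $\chi_1\chi_2=1-(1+tz+\nu/2)/x+O(x^{-2})$. Denote by $\tilde f$ the average of $f$ over the azimuth of $\vp$ about $\vq$. Equation~(\ref{eq:av}) becomes
\begin{equation}
\av{f}_\ell=\frac12\int_0^1dt\,P_\ell(1-2t^2)\,\mathcal{K}[f],\qquad
\mathcal{K}[f]=\mathrm{P}\!\int_{-1}^1\frac{dz}{z+t}\int_0^\eta d\nu\,\tilde f .
\end{equation}
The azimuthal average of $(\mathbf{K}\cdot\vp)^2$ is $(1-t^2)(\eta-\nu)/2$. Thus $\tilde f=(Q-\nu)/4+O(1/x)$ for $f=\phi_1$, while for $f=\phi_1\phi_2$
\begin{equation}
\tilde f=\frac{(Q-\nu)^2-2(1-t^2)(\eta-\nu)}{16}\Big[1-\frac{1+tz+\nu/2}{x}\Big]+O(x^{-2}).
\end{equation}
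With $\mathcal{L}=\ln[(1+t)/(1-t)]$, the remaining integrals follow from
\begin{equation}
\mathrm{P}\!\int_{-1}^1\frac{z^r\,dz}{z+t}=(-t)^r\mathcal{L}+2\!\sum_{j\ \mathrm{odd},\ j\le r}\!\frac{(-t)^{r-j}}{j},\qquad
\int_0^1t^{2r}\mathcal{L}\,dt=\frac{2\ln2+\sum_{j=1}^r1/j}{2r+1}.
\label{eq:master}
\end{equation}
The first of these gives
\begin{align}
\mathcal{K}[1]&=(1-t^2)\mathcal{L}+2t,\\
\mathcal{K}[\chi_1\chi_2]&=\mathcal{K}[1]-\frac1x\Big[\frac54(1-t^2)^2\mathcal{L}+\frac{25}6t-\frac52t^3\Big]+O(x^{-2}),\\
8\,\mathcal{K}[\phi_1]&=(1-t^2)(3-11t^2)\mathcal{L}+10t-22t^3+O(x^{-1}),\\
16\,\mathcal{K}[\phi_1\phi_2]&=\frac43(1-t^2)(1-11t^2+22t^4)\mathcal{L}+8t-\frac{424}9t^3+\frac{176}3t^5\nonumber\\
&\quad-\frac1x\Big[\frac{(1-t^2)^2}{24}(39-430t^2+871t^4)\mathcal{L}\nonumber\\
&\qquad\qquad+\frac{1721}{140}t-\frac{5077}{60}t^3+\frac{5645}{36}t^5-\frac{871}{12}t^7\Big]+O(x^{-2}).
\end{align}
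The second then gives the large-$x$ averages in Table~\ref{tab}. In particular,
\begin{equation}
\av{1}_0=\frac{1+2\ln2}{3},\qquad \av{1}_1=\frac{2\ln2-1}{5},
\end{equation}
which are the known GMB~\cite{GMB} and Kohn-Luttinger~\cite{KL} constants. Because $0\le A_i^2\le1$, the series in $1/x$ converges for every $x>1$. By Eq.~(\ref{eq:master}), each of its coefficients is a rational number plus a rational multiple of $\ln2$.

For general $x$, and for the limit $x\to1$, we take $\vp$ as the polar axis. Let $\xi_1$ and $\xi_2$ be the direction cosines of $\vk$ and $-\vk'$, and let $\varphi$ be their relative azimuth. Define
\[
\tau=-\vk\cdot\vk'=\xi_1\xi_2+\sqrt{(1-\xi_1^2)(1-\xi_2^2)}\cos\varphi,\qquad \tau_0=-1-p(\xi_1+\xi_2).
\]
The energy denominator is $\tau-\tau_0$. Also $A_i^2=(1+p^2-2p\xi_i)/4$ and $\vA_i\cdot\vq=(2+\tau+\tau_0)/2$. For every $f$ above, $F(\tau)=P_\ell(-\tau)f$ is therefore a polynomial in $\tau$. Taking the principal value in $\varphi$ gives
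\begin{equation}
\av{f}_\ell=\frac12\int_0^1\!p^2dp\!\int_{-1}^1\!d\xi_1d\xi_2
\Big[F(\tau_0)\,\mathrm{sgn}(\xi_1\xi_2-\tau_0)\frac{\Theta(\Delta)}{\sqrt\Delta}
+\Big\langle\frac{F(\tau)-F(\tau_0)}{\tau-\tau_0}\Big\rangle_{\!\varphi}\Big],
\label{eq:quad}
\end{equation}
where $\Theta$ is the step function and $\Delta=(\xi_1+\xi_2)[(1+p^2)(\xi_1+\xi_2)+2p(1+\xi_1\xi_2)]$.

As a quadratic in $\xi_2$, $\Delta$ has leading coefficient $|\vk+\vp|^2$ and root separation $\rho=2p(1-\xi_1^2)/|\vk+\vp|^2$. Hence $\int d\xi_2|\Delta|^{-1/2}$ is at most a constant times $(1+|\ln\rho|)/|\vk+\vp|$, which is integrable over $p$ and $\xi_1$. Equation~(\ref{eq:quad}) thus converges absolutely. The detuning enters only through the $\chi_i$, which lie in $[0,1]$ and tend to zero for $p<1$ as $x\to1$. By dominated convergence, every average that contains $\chi_i$ or $\phi_i$ vanishes in this limit.

\begin{table}
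\caption{Limits of the functions that enter the pairing amplitudes.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $x\gg1$ & $x\to1$\\ \hline
$h_1$ & $2/(5x)$ & $12\ln2-7$\\
$Y$ & $1-8/(5x)$ & $0$\\
$\av{\chi_1\chi_2}_0$ & $(1+2\ln2)/3-(3+4\ln2)/(6x)$ & $0$\\
$\av{\phi_1}_0$ & $(4\ln2-7)/60$ & $0$\\
$\av{\phi_1}_1$ & $(52\ln2+29)/420$ & $0$\\
$\av{\phi_1\phi_2}_0$ & $(24\ln2+43)/630$ & $0$\\
$36\av{\phi_1\phi_2}_1$ & $16(3\ln2-34)/315+(1099-552\ln2)/(990x)$ & $0$\\
$B_6,\ B_3,\ C$ & $2/(7x^2),\ 1/4,\ 3/20$ & $1,\ 1,\ 0$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Calculations and Results}
\subsection{Near a narrow $s$-wave resonance}
We begin with the $s$ wave, where the method can be tested. Consider the zero-range two-channel model with $k\cot\delta_0=-1/a_s-R^*k^2$ and no background or atom-molecule coupling. Its vertex is $-(4\pi/R^*)/(x+P^2/4-\Omega)$, with $x=-1/(a_sR^*)$. The small parameter is $1/k_FR^*$, and $\lambda_0=(2/\pi)\tan\delta_0(k_F)$.

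The steps leading to Eq.~(\ref{eq:qp}) now give
\[
\mu=\tfrac12-\tfrac13\lambda_0(x-1)h_0,\qquad Z=1+\tfrac13\lambda_0(x-1)h_0',\qquad 1/m^*=1+\lambda_0(x-1)w_0 .
\]
Only the crossed particle-hole diagram is present, with $V_i=\lambda_0\chi_i$. Relative to $T_c^{\rm BCS}=E_Fe^{c_0-1/\lambda_0}$, we obtain
\begin{equation}
\ln\frac{T_c}{T_c^{\rm BCS}}=(x-1)\Big(\frac23h_0'-w_0\Big)-\frac23h_0-\av{\chi_1\chi_2}_0 .
\label{eq:swave}
\end{equation}
For $x\to1$ the ratio $T_c/T_c^{\rm BCS}$ tends to $e^4/256\simeq0.21$. At large $x$ the self-energy terms sum to $-7/(6x)$, and
\begin{equation}
\ln\frac{T_c}{T_c^{\rm BCS}}=-\frac{1+2\ln2}{3}-\frac{2(1-\ln2)}{3x}+O(x^{-2}).
\label{eq:sexp}
\end{equation}
The first term is the GMB result.

The second term provides an independent check. To order $1/x$, the same phase shift is produced by a static interaction proportional to $1+(k^2+k'^2)/2x$. The two models differ by a three-body contact term without gradients, which vanishes for two spin states, so they must have the same $T_c$. In the static model $Z=1$ and the shift of $\mu$ plays no role. The ladder, Eq.~(\ref{eq:ladder}), contributes $-2/(3x)$, and the effective mass contributes $1/(6x)$. In the particle-hole diagram $\chi_1\chi_2$ is replaced by $1-(1-tz-2t^2+\nu/2)/x$, which contributes $(4\ln2-1)/(6x)$. The sum is $-2(1-\ln2)/(3x)$, in agreement with Eq.~(\ref{eq:sexp}).

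\subsection{Near a $p$-wave resonance}
For a spin-polarized gas, Eqs.~(\ref{eq:Tc}), (\ref{eq:first}), (\ref{eq:ph}), and (\ref{eq:am}) give
\begin{equation}
\ln\frac{T_c}{T_c^0}=S(x)+36\av{\phi_1\phi_2}_1-\frac{b_\up}{4R}B_6+O(\gamma)
\label{eq:pwave}
\end{equation}
for every $x>1$. The self-energy part $S=Y-4h_1$ is
\begin{equation}
S(x)=28+12x-12x^2+24\sqrt x\,(x-3)\,\mathrm{artanh}\frac1{\sqrt x}+6x(2x^2-7x+9)\ln\frac{x}{x-1}.
\end{equation}

At large detuning $S=1-16/(5x)+\cdots$, and Table~\ref{tab} gives
\begin{equation}
\ln\frac{T_c}{T_c^0}=\frac{48\ln2-229}{315}-\frac{2069+552\ln2}{990\,x}+O(x^{-2})\simeq-0.621-\frac{2.476}{x}.
\end{equation}
Neither term depends on $b_\up$. In the constant term, the induced interaction contributes $-1.621$ and the effective mass contributes $+1$. The mass does not enter the $s$-wave GMB factor, but here it changes $T_c$ by a factor $e$. For $x\to\infty$ we find
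\begin{equation}
T_c=2^{16/105}e^{-229/315}\,T_c^0\simeq0.169\,E_F\exp\Big[-\frac\pi2\cot\delta_1(k_F)\Big].
\label{eq:universal}
\end{equation}
In this limit Eq.~(\ref{eq:vertex}) is the $p$-wave contact vertex. Equation~(\ref{eq:universal}) therefore also holds in the dilute limit for a generic short-range interaction with $v<0$. Indeed, a three-body coupling of identical fermions needs four gradients. It changes $\Lambda_t$ by $O(k_F^8r_0^8)$, which is small compared with $\lambda^2\sim k_F^6r_0^6$.

In the opposite regime, $\gamma\ll x-1\ll1$, only the shift of the molecular level relative to $2\mu$ survives:
\begin{equation}
\frac{T_c}{T_c^0}\to\frac{e^{28}}{2^{48}}\,e^{-b_\up/4R}\simeq0.005\,e^{-b_\up/4R}.
\label{eq:edge}
\end{equation}
The exponential sensitivity to $\mu$ is already visible in the ladder formula of Ref.~\cite{Yao}. Equation~(\ref{eq:edge}) evaluates it and shows that screening adds nothing in this limit. It also shows that, close to resonance, the two-body parameters $v$ and $R$ do not determine the prefactor.

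We can now assess the $s$-$p$ approximation used in Ref.~\cite{LQ}, which builds the pairing amplitude from the Landau harmonics with $\ell\le1$. To first order, the Landau function of the polarized gas is $-g^2A^2/(x-A^2)$, where $A=\sin(\theta/2)$ and $\theta$ is the Landau angle. Its first two harmonics are
\begin{equation}
F_0=-\frac{12\gamma}{\pi}\Big(x\ln\frac{x}{x-1}-1\Big),\qquad F_1=-\frac{6\gamma}{\pi}w_1 .
\end{equation}
Equation~(\ref{eq:qp}) thus obeys the Galilean relation $m^*=1+F_1/3$. As $x\to1$ each harmonic grows only logarithmically, whereas $\lambda$ has a pole. The Landau parameters are smoothed by the angular average, but the pairing amplitude is not, and no fixed number of harmonics reproduces it uniformly in $x$.

\subsection{Near a $p$-wave resonance with background $s$-wave scattering}
Adding Eqs.~(\ref{eq:first}), (\ref{eq:ph}), and (\ref{eq:am}) gives the pairing amplitudes for all $x>1$, with errors $O(\gamma^3)$. For an equal-spin resonance,
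\begin{align}
\Lambda_t^{\rm I}&=\lambda+\lambda^2\big[S+36\av{\phi_1\phi_2}_1\big]+\frac{2\alpha\lambda}{3(x-1)}+\frac{2\ln2-1}{5}\alpha^2-\lambda(\beta_\up B_6+\beta_\dn),\label{eq:tI}\\
\Lambda_s^{\rm I}&=-\alpha-\frac{1+2\ln2}{3}\alpha^2-\alpha\lambda\Big[\frac Y2+6\av{\phi_1}_0\Big]-6\lambda\beta_\dn C .\label{eq:sI}
\end{align}
For an opposite-spin resonance,
\begin{align}
\Lambda_t^{\rm II}&=\lambda+\lambda^2\Big[\frac S2+9\av{\phi_1\phi_2}_1\Big]+\alpha\lambda\Big[\frac{2}{3(x-1)}+6\av{\phi_1}_1\Big]\nonumber\\
&\quad+\frac{2\ln2-1}{5}\alpha^2-\lambda(\beta_\up+\beta_\dn)B_3,\label{eq:tII}\\
\Lambda_s^{\rm II}&=-\alpha-\frac{1+2\ln2}{3}\alpha^2-\alpha\lambda\Big[\frac Y2+6\av{\phi_1}_0\Big]-9\lambda^2\av{\phi_1\phi_2}_0-3\lambda(\beta_\up+\beta_\dn)C .\label{eq:sII}
\end{align}
The singlet amplitudes describe an instability when $a<0$.

In case I, the effect of the second spin state on the triplet $T_c$ has a closed form at every detuning. It multiplies the result for the polarized gas by
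\begin{equation}
\exp\Big[\frac{2a}{3R}+\frac{2\ln2-1}{5}\,\frac{(x-1)^2a^2}{R^2}-\frac{b_\dn}{4R}\Big].
\end{equation}
Reference~\cite{LQ} found, for one strength of the background, that an attractive background strengthens triplet pairing. At weak coupling and fixed $b_\dn$, this is true only if $|a|/R>10/[3(2\ln2-1)(x-1)^2]\simeq8.6/(x-1)^2$. A weaker attraction lowers $T_c$, because it moves $2\mu$ away from the molecular level. For $x\to1$, both cases reduce to
\begin{equation}
\ln\frac{T_c}{T_c^0}\to\kappa(28-48\ln2)+\frac{2a}{3R}-\frac{b_\up+b_\dn}{4R}.
\end{equation}

Finally we determine the symmetry of the first instability for $a<0$. By Eq.~(\ref{eq:Tc}), the triplet has the higher $T_c$ when $1/\Lambda_s-1/\Lambda_t>2/3$. On the boundary, $\alpha=-\lambda$ to leading order. Let $\delta\Lambda_{s}$ and $\delta\Lambda_{t}$ be the second-order terms of Eqs.~(\ref{eq:tI})--(\ref{eq:sII}). Up to $O(\gamma)$, the condition becomes
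\begin{equation}
\frac{\pi}{2k_F|a|}-\frac\pi2\cot\delta_1(k_F)>\Xi(x),\qquad
\Xi=\frac23+\frac{\delta\Lambda_s-\delta\Lambda_t}{\lambda^2}\bigg|_{\alpha=-\lambda}.
\label{eq:boundary}
\end{equation}
Mean-field theory gives $\Xi=2/3$ in both cases. With the medium included, the large-$x$ values are
\begin{align}
\Xi^{\rm I}&=\frac{334}{315}-\frac{86}{105}\ln2+\frac{b_\dn}{40R}\simeq0.493+\frac{b_\dn}{40R},\\
\Xi^{\rm II}&=\frac{41}{630}-\frac{32}{105}\ln2-\frac{b_\up+b_\dn}{20R}\simeq-0.146-\frac{b_\up+b_\dn}{20R}.
\end{align}
For $x\to1$, $\Xi$ grows as $2/[3(x-1)]$ in both cases. For $b_\sigma=0$, the medium therefore enlarges the triplet region far from the resonance and shrinks it close to the resonance.

\section{Concluding Remarks}
We have calculated the medium corrections to pairing on the BCS side of narrow Feshbach resonances, through the order that fixes the prefactor of $T_c$. The results are these. (1) Equations~(\ref{eq:tI})--(\ref{eq:sII}) give the singlet and triplet amplitudes near a $p$-wave resonance with an $s$-wave background, without truncation in angular momentum. (2) The $p$-wave counterpart of the GMB factor is $2^{16/105}e^{-229/315}$ for a dilute polarized gas, and Eq.~(\ref{eq:pwave}) extends it to all $x>1$. Equation~(\ref{eq:swave}) does the same for a narrow $s$-wave resonance. (3) Close to a $p$-wave resonance, the prefactor depends on the atom-molecule scattering length. (4) Equation~(\ref{eq:boundary}) decides between singlet and triplet pairing.

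The expansion requires $x-1\gg\gamma$ and a weak background. It does not cover the molecular regime $x\le1$ or a broad $s$-wave resonance at unitarity. At intermediate $x$, the induced interaction is given by the convergent series or by Eq.~(\ref{eq:quad}), which we have not evaluated numerically. We have taken the three orbital states to be degenerate, so the dipolar splitting in $^{40}$K would have to be added for a quantitative comparison with that gas. We have also assumed elastic collisions. Inelastic loss~\cite{LCG} remains a serious obstacle to reaching these temperatures in present $p$-wave experiments.

\end{document}
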